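# The Lyapunov order on the closed disc of a W\*-correspondence, and the number of matrix levels it requires

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muhly and Solel proved that a Nevanlinna–Pick problem at absolutely continuous points of a Hardy algebra is solvable exactly when the targets dominate the nodes in the Lyapunov order at every matrix level. We remove absolute continuity and identify what each single level means. We prove that one level suffices for every Hilbert space contraction. For every W\*-correspondence and every absolutely continuous matrix node, we compute the exact number of levels needed for targets in the algebra generated by the node.

## 1. Introduction

### Setting

Let $E$ be a W\*-correspondence over $M$ with faithful unital left action $\varphi$. Let $\mathcal T=\mathcal T_+(E)$ be its tensor algebra, generated on the Fock space $\mathcal F(E)$ by $M$ and the creation operators $T_\xi$. The Hardy algebra $H^\infty(E)$ is its weak\* closure. We keep the separability conventions of [2].

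A *node* is a unital normal representation $\sigma$ of $M$ on a separable Hilbert space $H$, together with a contraction $\mathfrak z:E\otimes_\sigma H\to H$ such that $\mathfrak z(\varphi(b)\otimes I)=\sigma(b)\mathfrak z$ for $b\in M$. It determines a completely contractive representation $\rho$ of $\mathcal T$ by $\rho|_M=\sigma$ and $\rho(T_\xi)h=\mathfrak z(\xi\otimes h)$ [1, Lemma 2.1]. The node is *absolutely continuous* if $\rho$ extends weak\* continuously to $H^\infty(E)$.

On $N=\sigma(M)'$ put $\Phi(a)=\mathfrak z(I_E\otimes a)\mathfrak z^*$, and let $\Phi_k$ be its amplification to $M_k(N)$. An element $a\in M_k(N)$ is *superharmonic* if $a\ge0$ and $\Phi_k(a)\le a$. It is *pure* if also $\Phi_k^n(a)\to0$ strongly. Write $W^{(k)}$ for the direct sum of $k$ copies of $W$.

**Definition.** An operator $W\in B(H)$ *$k$-dominates* $\mathfrak z$ if
$$W^{(k)}aW^{(k)*}\le a$$
for every superharmonic $a\in M_k(N)$. It *purely $k$-dominates* $\mathfrak z$ if this holds for every pure superharmonic $a$.

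A problem with finitely or countably many nodes $\mathfrak z_i$ and targets $W_i$ is the one-node problem for $\bigoplus\mathfrak z_i$ and $\bigoplus W_i$. So we state everything for one node. The complete Lyapunov domination of [1] is pure $k$-domination for all $k$.

### Previous results

**Theorem (Muhly–Solel [1, Theorem 2.4]).** *At an absolutely continuous node, $W=\rho(F)$ for some $F\in H^\infty(E)$ with $\|F\|\le1$ if and only if $W$ purely $k$-dominates $\mathfrak z$ for all $k$.*

At other nodes this condition can be vacuous. For the scalar node $1$, the only pure superharmonic element is $0$. Later Pick theorems, such as Good's for weighted Hardy algebras [3] and that of Ball, Marx and Vinnikov [4], concern interior nodes and also use complete positivity.

The results I know on reducing the number of levels concern matrices or elementary operators.

- Timoney [5] proved that an elementary operator of length $\ell$ is completely positive once it is $\lfloor\sqrt\ell\rfloor$-positive.
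- In the half-plane setting, ter Horst and van der Merwe [6] proved that positivity and complete positivity of the Pick map coincide for a single Lyapunov regular matrix and a target in its bicommutant.
- Ter Horst, van der Merwe, Vinnikov and Woerdeman [7] recently completed the corresponding one-variable matrix interpolation theory. Their criteria in several variables again use complete positivity.

### New results

Let $H_{ac}$ be the closed span of the ranges of the pure superharmonic elements of $N$. It is $\rho$-invariant, and $\rho|_{H_{ac}}$ extends weak\* continuously to a representation $\rho_{ac}$ of $H^\infty(E)$; see §2.

**Theorem A (all nodes, level by level).** *Let $\mathfrak z$ be any node, $W\in B(H)$, and $k\ge1$.*

1. *$W$ $k$-dominates $\mathfrak z$ if and only if, for all $x_1,\dots,x_k\in H$ and $\varepsilon>0$, there is $F\in\mathcal T$ with $\|F\|\le1$ and $\|\rho(F)x_j-Wx_j\|<\varepsilon$ for all $j$. Hence $W$ dominates at all levels exactly when it lies in the strong closure of $\{\rho(F):F\in\mathcal T,\ \|F\|\le1\}$.*
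2. *$W$ purely $k$-dominates $\mathfrak z$ if and only if, for all $x_1,\dots,x_k\in H_{ac}$, there is $F\in H^\infty(E)$ with $\|F\|\le1$ and $\rho_{ac}(F)x_j=Wx_j$ for all $j$. This holds at all levels exactly when one such $F$ works on all of $H_{ac}$.*
3. *At an absolutely continuous node, $k$-domination and pure $k$-domination coincide.*

The Muhly–Solel theorem is the case $H_{ac}=H$ of the last sentence of (2). Our proof does not use commutant lifting.

**Theorem B (one variable needs one level).** *Let $Z=Z_a\oplus U_s$ be any contraction on a separable Hilbert space, where $Z_a$ is absolutely continuous and $U_s$ is a singular unitary. For any $W\in B(H)$, the following are equivalent.*

1. *Every $a\ge0$ with $ZaZ^*\le a$ satisfies $WaW^*\le a$.*
2. *$W=f(Z_a)\oplus g(U_s)$, where $f\in H^\infty(\mathbb D)$, $g$ is Borel on the circle, and $|f|,|g|\le1$.*
3. *$W$ is in the strong closure of $\{p(Z):p\text{ a polynomial},\ \sup_{\mathbb D}|p|\le1\}$.*

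*If $Z$ is absolutely continuous, it suffices to test (1) on pure $a$.*

In particular, the word "completely" can be deleted from [1, Theorem 1.5]. No finite-dimensionality, regularity or commutation hypothesis is needed.

Now let $\dim H<\infty$. For a subspace $S\subseteq B(H)$, let $\operatorname{gr}(S)$ be the least $k\ge1$ for which there are $x_1,\dots,x_k,y_1,\dots,y_k\in H$ such that
$$B\in S,\quad Bx_j=0,\quad B^*y_j=0\quad(1\le j\le k)\qquad\Longrightarrow\qquad B=0.\tag{1}$$
Put $\mathcal B=\rho(\mathcal T)$ and
$$\kappa=\max\{\operatorname{gr}(\mathcal Bp):p\text{ a minimal projection of }\sigma(M)\}.$$
At an absolutely continuous node, call $W$ *interpolable* if $W=\rho(F)$ for some $F\in H^\infty(E)$ with $\|F\|\le1$. Such a $W$ lies in $\mathcal B$.

**Theorem C (the exact number of levels).** *Let $\mathfrak z$ be an absolutely continuous node with $\dim H<\infty$.*

1. *Every $W\in\mathcal B$ that $k$-dominates $\mathfrak z$ is interpolable if and only if $k\ge\kappa$.*
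2. *More precisely, if $p$ is a minimal projection of $\sigma(M)$ and $1\le k<\operatorname{gr}(\mathcal Bp)$, then almost every element of $\mathcal Bp$ has a positive multiple that $k$-dominates $\mathfrak z$ but is not interpolable.*
3. *Every $W\in B(H)$ that $(\kappa+1)$-dominates $\mathfrak z$ is interpolable. In general, $\kappa+1$ cannot be replaced by $\kappa$ here.*

The threshold thus depends only on the algebras $\sigma(M)\subseteq\mathcal B$.

**Corollary D.** *Let $M=\mathbb C$ and $E=\mathbb C^d$. Take finitely many pairwise non-similar strict row contractions, the $i$-th generating $M_{n_i}(\mathbb C)$ as a unital algebra. The least level that decides the interpolation problem for all targets $W_i\in M_{n_i}(\mathbb C)$ is exactly $\max_i n_i$. In particular, for $d\ge2$ no fixed level can replace complete domination in [1, Theorem 2.4].*

## 2. Quoted facts

Fix a faithful normal representation of $M$ of infinite multiplicity on $H_0$. Let $\pi$ be the induced representation of $H^\infty(E)$ on $\mathcal F(E)\otimes H_0$.

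**(F1)** [2, Theorems 4.6 and 4.7] The pure superharmonic elements of $N$ are exactly the operators $cc^*$, where $c$ is bounded and $c\pi(F)=\rho(F)c$ for $F\in\mathcal T$. The node is absolutely continuous if and only if the ranges of these $c$ have dense span.

Thus $H_{ac}$ is the closed span of these ranges. It is invariant, and the restriction of $\rho$ to it is absolutely continuous. By weak\* continuity, $c\pi(F)=\rho_{ac}(F)c$ for all $F\in H^\infty(E)$.

**(F2)** [2, ¶2.9] Each $G\in H^\infty(E)$ is determined by its Fourier coefficients $\eta_n\in E^{\otimes n}$, which are the homogeneous components of $G1$. If $h$ has homogeneous components $h_n$, the degree $m$ component of $\pi(G)h$ is $\sum_{n\le m}\eta_n\otimes h_{m-n}$.

**(F3)** [8] The self-dual module $E$ has an orthonormal basis $(\xi_j)$. This means that the $\langle\xi_j,\xi_j\rangle$ are projections, $\langle\xi_i,\xi_j\rangle=0$ for $i\ne j$, and $\sum_j\xi_j\langle\xi_j,\cdot\rangle=I_E$ weak\*.

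Consequently every finite row $(T_{\xi_1},\dots,T_{\xi_m})$ is a contraction. With $Z_j=\rho(T_{\xi_j})$, we also have
$$\Phi(a)=\sum_jZ_jaZ_j^*\qquad(a\in N).\tag{2}$$

## 3. Proof of Theorem A

The main step works for any unital operator algebra $A$ and any unital completely contractive representation $\rho:A\to B(H)$.

Call $a\in B(H)$ *admissible* if $a=cc^*$, where $c:K\to H$ is bounded and $c\tau(F)=\rho(F)c$ for all $F\in A$, for some unital completely contractive representation $\tau$ on a Hilbert space $K$. We require no normality of $\tau$ and no separability of $K$. Put
$$\Omega(x)=\overline{\{\rho(F)x:F\in A,\ \|F\|\le1\}}.$$

**Lemma 1.** *Let $a_0=c_0c_0^*$ be admissible, with representation $\tau_0$ on $K_0$. For $W\in B(H)$, the following are equivalent.*

(i) *$WaW^*\le a$ for all admissible $a\le a_0$.*

(ii) *$Wx\in\Omega(x)$ for all $x\in\overline{\operatorname{ran}}\,c_0$.*

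Representing a separating functional on a Hilbert space is a familiar route to Pick conditions; see [9, 10]. The additional step here is to couple that representation to $\tau_0$ with a small weight.

*Proof.* (ii)⇒(i). Let $a=cc^*\le a_0$ be admissible, with representation $\tau$. Then $\operatorname{ran}c\subseteq\overline{\operatorname{ran}}\,c_0$. For $y\in H$ and $\|u\|\le1$,
$$|\langle u,c^*W^*y\rangle|=|\langle Wcu,y\rangle|\le\sup_{\|F\|\le1}|\langle\tau(F)u,c^*y\rangle|\le\|c^*y\|.\tag{3}$$
Thus $\|c^*W^*y\|\le\|c^*y\|$ for all $y$, which says $WaW^*\le a$.

(i)⇒(ii). The function $x\mapsto\operatorname{dist}(Wx,\Omega(x))$ is Lipschitz with constant $\|W\|+1$. So it suffices to treat $x=c_0u_0$.

Suppose $Wx\notin\Omega(x)$. As $\Omega(x)$ is closed, convex and balanced, there is $y\in H$ with
$$|\langle\rho(F)x,y\rangle|\le\|F\|\quad(F\in A),\qquad|\langle Wx,y\rangle|>1.$$
Extend the functional $F\mapsto\langle\rho(F)x,y\rangle$, with the same norm, to a C\*-algebra containing $A$ unitally. This gives a unital \*-representation $\lambda$ on a Hilbert space $L$, and vectors $u,v$ of norm at most one, such that
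$$\langle\rho(F)x,y\rangle=\langle\lambda(F)u,v\rangle\qquad(F\in A).$$

For $\varepsilon>0$ put
$$\zeta=(u,\varepsilon u_0),\qquad K=\overline{(\lambda\oplus\tau_0)(A)\zeta}\subseteq L\oplus K_0.$$
Define $c:K\to H$ by $c(s,t)=c_0t$. It intertwines $(\lambda\oplus\tau_0)|_K$ with $\rho$, and $cc^*\le a_0$. By (i), $\|c^*W^*y\|\le\|c^*y\|$.

For $(s,t)=(\lambda\oplus\tau_0)(F)\zeta$ we have
$$\langle c(s,t),y\rangle=\varepsilon\langle\rho(F)x,y\rangle=\varepsilon\langle s,v\rangle.$$
These vectors are dense in $K$, so $\|c^*y\|\le\varepsilon$. Since $c\zeta=\varepsilon x$,
$$\varepsilon|\langle Wx,y\rangle|=|\langle\zeta,c^*W^*y\rangle|\le\varepsilon\,(1+\varepsilon^2\|u_0\|^2)^{1/2}.$$
Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $|\langle Wx,y\rangle|\le1$, a contradiction. ∎

We now return to $A=\mathcal T$ and the representation $\rho$ of a node.

**Lemma 2.** *The admissible operators are exactly the superharmonic elements of $N$.*

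For pure elements, compare (F1) and Popescu [11].

*Proof.* Let $a$ be admissible. Complete contractivity of $\tau$ gives $\sum_j\rho(F_j)a\rho(F_j)^*\le a$ for every contractive finite row $(F_j)$ over $\mathcal T$. Applying this to a unitary $u\in M$ and to $u^*$ gives $\sigma(u)a\sigma(u)^*=a$, so $a\in N$. Applying it to the rows in (F3) and using (2) gives $\Phi(a)\le a$.

Conversely, let $a$ be superharmonic and put $c=a^{1/2}$. By Douglas's factorization lemma there is a contraction $\mathfrak y:E\otimes_\sigma H\to H$, with range in $\overline{\operatorname{ran}}\,c$, such that
$$\mathfrak z(I_E\otimes c)=c\,\mathfrak y.$$
The range condition makes $\mathfrak y$ unique. For unitary $u\in M$, the operator $\sigma(u)\mathfrak y(\varphi(u)^*\otimes I)$ has the same properties, so it equals $\mathfrak y$. Thus $(\sigma,\mathfrak y)$ is a node. Its representation $\tau$ satisfies $c\tau(F)=\rho(F)c$ on the generators, and hence on $\mathcal T$. ∎

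**Proof of Theorem A.** The $k$-fold direct sum of the node has commutant $M_k(N)$, completely positive map $\Phi_k$, and absolutely continuous subspace $(H_{ac})^k$. So it suffices to prove the fixed-level statements for $k=1$.

(1) Apply Lemma 1 with $a_0=I$, and Lemma 2. Every superharmonic element has a positive multiple below $I$.

(2) Suppose $W$ purely $1$-dominates $\mathfrak z$, and let $a_0$ be pure. Every admissible $a\le a_0$ is superharmonic, and it is pure because $\Phi^n(a)\le\Phi^n(a_0)$. So Lemma 1 gives $Wx\in\Omega(x)$ on $\overline{\operatorname{ran}}\,a_0$. Finite sums of pure elements are pure, so these subspaces have dense union in $H_{ac}$. By the Lipschitz property noted above,
$$Wx\in\Omega(x)\qquad(x\in H_{ac}).\tag{4}$$
The set $\{\rho_{ac}(F)x:F\in H^\infty(E),\ \|F\|\le1\}$ is weakly compact, so it contains $\Omega(x)$. This gives the required $F$.

Conversely, write a pure $a$ as $cc^*$ by (F1). Then (3), with $\tau=\pi$ and $F$ ranging over the unit ball of $H^\infty(E)$, gives $WaW^*\le a$.

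If the condition holds for all $k$, the weak\* compact sets $\{F:\|F\|\le1,\ \rho_{ac}(F)x=Wx\}$, for $x\in H_{ac}$, have the finite intersection property. They therefore have a common element.

(3) If $H_{ac}=H$, then (4) and part (1) show that pure domination implies domination. The converse is trivial. ∎

**Remark.** Lemma 1 with $a_0=I$ gives Theorem A(1) for every unital operator algebra, with "admissible" in place of "superharmonic".

## 4. Proof of Theorem B

Here $M=E=\mathbb C$, $\mathcal T$ is the disc algebra, and $H^\infty=H^\infty(\mathbb D)$. We use two theorems of Sz.-Nagy and Foiaş; see [12, Theorems II.3.6 and IV.1.2].

- **(C1)** Let $Z$ be a completely non-unitary contraction such that each vector is annihilated by $u(Z)$ for some nonzero $u\in H^\infty$. Then $Z$ is of class $C_0$ and has a maximal vector $x_0$, meaning that $u(Z)x_0=0$ implies $u(Z)=0$.
- **(C2)** If $Z$ is of class $C_0$ and $W\in\{Z\}''$, there are $u,v\in H^\infty$ with $v(Z)$ injective and $v(Z)W=u(Z)$.

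**Lemma 3.** *Let $Z$ be an absolutely continuous contraction and $W\in B(H)$. Suppose that for each $x\in H$ there is $f_x\in H^\infty$ with $\|f_x\|_\infty\le1$ and $Wx=f_x(Z)x$. Then $W=f(Z)$ for some $f\in H^\infty$ with $\|f\|_\infty\le1$.*

The proof uses the Liouville device from Rosenblum's proof of Fuglede's theorem, and a separating-vector argument of the kind used in algebraic reflexivity [13].

*Proof.* Let $X$ commute with $Z$, and hence with every $f(Z)$. For $t\in\mathbb C$ and $x\in H$,
$$e^{-tX}We^{tX}x=f_{e^{tX}x}(Z)x.$$
The left side is an entire function of $t$, and the right side has norm at most $\|x\|$. So the function is constant. Differentiating at $0$ gives $WX=XW$. Thus $W\in\{Z\}''$.

*Case 1: some $x_0$ satisfies $u(Z)x_0\ne0$ for all nonzero $u\in H^\infty$.* Put $f=f_{x_0}$ and $D=W-f(Z)$, so that $Dx_0=0$. Given $y\in H$, the hypothesis at $y$ and at $x_0+y$ gives $u,v\in H^\infty$ with
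$$Dy=u(Z)y=v(Z)(x_0+y).\tag{5}$$
Hence $v(Z)x_0=(u-v)(Z)y$. Apply $D$, which commutes with these operators:
$$0=(u-v)(Z)u(Z)y=u(Z)v(Z)x_0.$$
So $uv=0$, and therefore $u=0$ or $v=0$. In either case (5) gives $Dy=0$. Thus $W=f(Z)$.

*Case 2: every vector is annihilated by some nonzero function of $Z$.* A nonzero $H^\infty$ function is nonzero almost everywhere on the circle, so its value at an absolutely continuous unitary is injective. Hence $Z$ is completely non-unitary.

Take $x_0$ from (C1) and $u,v$ from (C2), and put $f=f_{x_0}$. Then $(u-vf)(Z)x_0=0$, so $(u-vf)(Z)=0$. This says $v(Z)(W-f(Z))=0$. As $v(Z)$ is injective, $W=f(Z)$. ∎

**Proof of Theorem B.** (3)⇒(1) follows from Theorem A(1). The assertion about pure elements follows from Theorem A(3).

(1)⇒(2). By Theorem A(1), $Wx\in\Omega(x)$ for all $x$. So $\|W\|\le1$, and $W$ leaves invariant every closed $Z$-invariant subspace. In particular $W=W_a\oplus W_s$.

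The operator $W_s$ commutes with the projection onto every reducing subspace of $U_s$. It therefore belongs to the von Neumann algebra generated by $U_s$. Hence $W_s=g(U_s)$ with $|g|\le1$.

For $x$ in the absolutely continuous summand, weak compactness gives $\Omega(x)\subseteq\{f(Z_a)x:\|f\|_\infty\le1\}$. So Lemma 3 applies to $W_a$.

(2)⇒(3). By the Hahn–Banach theorem, it suffices to show that $|\omega(W)|\le1$ for each weak-operator continuous functional $\omega$ satisfying $|\omega(p(Z))|\le\|p\|_\infty$ for all polynomials $p$.

Let $m$ be normalized Lebesgue measure on the circle. There are $h\in L^1(m)$ and a singular measure $\mu$ such that
$$\omega(f(Z_a)\oplus g(U_s))=\int fh\,dm+\int g\,d\mu$$
for all $f\in H^\infty$ and all bounded Borel $g$. Choose a measure $\mu'$ of norm at most one representing $p\mapsto\omega(p(Z))$. By the F. and M. Riesz theorem,
$$\mu'=(h+h_0)\,dm+\mu\qquad\text{for some }h_0\in H^1_0.$$
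Since $\int fh_0\,dm=0$, we obtain $|\omega(W)|\le\|h+h_0\|_1+\|\mu\|=\|\mu'\|\le1$. ∎

## 5. Proof of Theorem C

In this section $\dim H<\infty$ and the node is absolutely continuous. By Theorem A, $W$ is interpolable exactly when it dominates at every level.

### 5.1. Functionals of small rank

For $x,y\in H^k$ and a subspace $S\subseteq B(H)$, put
$$\omega_{x,y}(B)=\sum_{j=1}^k\langle Bx_j,y_j\rangle,\qquad R_k(S)=\{\omega_{x,y}|_S:x,y\in H^k\}.$$
Write $S^\vee$ for the dual space of $S$. The next lemma is an instance of Terracini's lemma. It identifies $\operatorname{gr}(S)$ as the rank of a generic functional on $S$.

**Lemma 4.** *If $k\ge\operatorname{gr}(S)$, then $R_k(S)$ is dense in $S^\vee$. If $k<\operatorname{gr}(S)$, it lies in a proper complex algebraic subvariety of $S^\vee$ that is invariant under scalar multiplication. Also, $\operatorname{gr}(S+\mathbb CX)\le\operatorname{gr}(S)+1$ for every $X\in B(H)$.*

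*Proof.* The map $(x,\bar y)\mapsto\omega_{x,y}|_S$ is a complex polynomial map. The range of its derivative at $(x,\bar y)$ consists of the functionals $(\omega_{x',y}+\omega_{x,y'})|_S$. An element $B\in S$ annihilates all of them exactly when $Bx_j=B^*y_j=0$ for all $j$. So the derivative is onto at some point exactly when $k\ge\operatorname{gr}(S)$.

A complex polynomial map has Zariski-dense image exactly when its derivative is onto at some point. In that case the image contains a nonempty Zariski-open set, by Chevalley's theorem, and is therefore dense. Otherwise the Zariski closure of the cone $R_k(S)$ is the required subvariety.

For the last assertion, take vectors satisfying (1) for $S$. The solutions in $S+\mathbb CX$ of the equations in (1) form a space of dimension at most one. One further vector $x_{k+1}$ eliminates this space. ∎

### 5.2. Domination as a quadratic inequality

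Since $H_{ac}=H$, some finite sum of pure elements is invertible. Hence $\|\Phi^n\|=\|\Phi^n(I)\|\to0$, and $\Gamma=\sum_{n\ge0}\Phi^n$ converges in norm. The superharmonic elements of $M_k(N)$ are exactly the $\Gamma_k(b)$ with $b\ge0$, and they are all pure.

Let $P$ contain one minimal projection from each simple summand of $\sigma(M)$. For $p\in P$, choose partial isometries $e_1,\dots,e_s\in\sigma(M)$ with $e_i^*e_i=p$ such that $\sum_i e_ie_i^*$ is the central support of $p$. Let $(B_\alpha)$ be the family of all products
$$Z_{j_1}\cdots Z_{j_n}e_i\in\mathcal Bp\qquad(n\ge0).$$
By (2), $\sum_\alpha B_\alpha B_\alpha^*\le\Gamma(I)$. Taking traces gives $\sum_\alpha\|B_\alpha\|^2<\infty$. For $W\in\mathcal B$, define a positive semidefinite quadratic form on $(\mathcal Bp)^\vee$ by
$$Q_{p,W}(\omega)=\sum_\alpha|\omega(WB_\alpha)|^2.$$
It is a polynomial in the real coordinates of $W$ and $\omega$.

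**Lemma 5.** *An operator $W\in\mathcal B$ $k$-dominates $\mathfrak z$ if and only if $Q_{p,W}\le Q_{p,I}$ on $R_k(\mathcal Bp)$ for every $p\in P$.*

*Proof.* The part of $H^k$ under the central support of $p$ is $\mathbb C^s\otimes(pH)^k$. On it, $M_k(N)$ acts as $I\otimes B((pH)^k)$. Thus every positive element of $M_k(N)$ is a finite sum of elements
$$b_x=\sum_ie_i^{(k)}xx^*e_i^{(k)*},\qquad p\in P,\quad x\in(pH)^k.$$
By (2), for $y\in H^k$,
$$\big\langle W^{(k)}\Gamma_k(b_x)W^{(k)*}y,y\big\rangle=Q_{p,W}(\omega_{x,y}).\tag{6}$$
Replacing an arbitrary $x\in H^k$ by $p^{(k)}x$ does not change $\omega_{x,y}|_{\mathcal Bp}$. So the functionals occurring in (6) exhaust $R_k(\mathcal Bp)$. Comparing (6) for $W$ and for $I$ proves the lemma. ∎

Every functional lies in $R_k$ when $k=\dim H$. Hence, for $W\in\mathcal B$,
$$W\text{ is interpolable}\iff Q_{p,W}\le Q_{p,I}\text{ on }(\mathcal Bp)^\vee\text{ for all }p\in P.\tag{7}$$

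### 5.3. Sufficiency

Suppose $W\in\mathcal B$ $k$-dominates $\mathfrak z$, with $k\ge\kappa$. By Lemmas 4 and 5, the inequalities in (7) hold on dense sets, and hence everywhere. So $W$ is interpolable. Testing a Hermitian form on the range of a bilinear map is also the idea behind [6].

Next suppose that $W\in B(H)$ $(\kappa+1)$-dominates $\mathfrak z$. Let $p$ be any minimal projection of $\sigma(M)$, and put $S'=\mathcal Bp+\mathbb CWp$. By Theorem A, for each $x\in H^{\kappa+1}$ there is a contraction $B\in\mathcal B$ with $Bpx_j=Wpx_j$ for all $j$. Therefore
$$|\omega(Wp)|\le\|\omega|_{\mathcal Bp}\|\qquad(\omega\in R_{\kappa+1}(S')).$$
By Lemma 4, this inequality extends to every functional on $S'$. So every functional vanishing on $\mathcal Bp$ vanishes at $Wp$, and $Wp\in\mathcal Bp$. Since $I$ is a sum of minimal projections, $W\in\mathcal B$. The previous paragraph now shows that $W$ is interpolable.

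### 5.4. Necessity

Fix a minimal projection $p\in\sigma(M)$ and put $S=\mathcal Bp$. Equip $S$ with the interpolation norm
$$\nu(W)=\min\{\|F\|:F\in H^\infty(E),\ \rho(F)=W\}.$$
The minimum is attained by weak\* compactness. Let $\nu^*$ be the dual norm on $S^\vee$.

**Lemma 6.** *The norm $\nu$ is strictly convex on $S$.*

*Proof.* Suppose that $W_1,W_2\in S$ and $W=(W_1+W_2)/2$ all have $\nu$-norm one. Since $\sigma$ is normal, $p=\sigma(\tilde p)$ for a minimal projection $\tilde p\in M$. Choose contractive $F_i\in H^\infty(E)$ with $\rho(F_i)=W_i$. Replacing $F_i$ by $F_i\tilde p$, we may assume that $F_i=F_i\tilde p$. Put $F=(F_1+F_2)/2$.

By (7), $Q_{p',W}\le Q_{p',I}$ for all $p'\in P$. For some $p'$ and $\omega$, the two forms take the same nonzero value. Otherwise, compactness of the unit sphere of each $Q_{p',I}$, modulo its null space, would give $t>1$ such that $tW$ satisfies (7). That would contradict $\nu(W)=1$.

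By (6), there are therefore $m\ge1$, a pure $a\in M_m(N)$, and $y\in H^m$ with
$$\langle W^{(m)}aW^{(m)*}y,y\rangle=\langle ay,y\rangle>0.$$
Write $a=cc^*$ by (F1), applied to the $m$-fold direct sum of the node, and put $\gamma=c^*y$. Since $c\pi(F)=W^{(m)}c$,
$$\|\pi(F)^*\gamma\|=\|\gamma\|>0.$$

Strict convexity of Hilbert space now gives $\pi(F_1)^*\gamma=\pi(F_2)^*\gamma=:h$, with $\|h\|=\|\gamma\|$. A contraction $T$ with $\|T^*\gamma\|=\|\gamma\|$ satisfies $TT^*\gamma=\gamma$. So $\pi(F_i)h=\gamma$ for both $i$. With $G=F_1-F_2$, we have
$$\pi(G)h=0,\qquad G=G\tilde p,\qquad h=\pi(\tilde p)h\ne0.$$

Suppose $G\ne0$. Let $\eta_r$ be its first nonzero Fourier coefficient, and $h_s$ the first nonzero homogeneous component of $h$. By (F2), the degree $r+s$ component of $\pi(G)h$ is $\eta_r\otimes h_s$.

Now $\eta_r=\eta_r\tilde p$, so minimality of $\tilde p$ gives $\langle\eta_r,\eta_r\rangle=\|\eta_r\|^2\tilde p$. Also $\pi(\tilde p)h_s=h_s$. Hence
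$$\|\eta_r\otimes h_s\|=\|\eta_r\|\,\|h_s\|\ne0,$$
a contradiction. Thus $F_1=F_2$, and so $W_1=W_2$. ∎

Now let $1\le k<\operatorname{gr}(S)$ and $n=\dim_{\mathbb C}S$. Let $V\supseteq R_k(S)$ be the proper subvariety from Lemma 4. Its real dimension is at most $2n-2$. Consider
$$\Sigma=\{(W,\omega)\in S\times V:\ \nu(W)=\nu^*(\omega)=\omega(W)=1\}.$$
By (7) and the Tarski–Seidenberg theorem, the norms $\nu$ and $\nu^*$, and hence the set $\Sigma$, are semialgebraic.

The projection $\Sigma\to V$ is injective. Indeed, if $(W_1,\omega)$ and $(W_2,\omega)$ lie in $\Sigma$, then the midpoint of $W_1$ and $W_2$ has norm one, and Lemma 6 gives $W_1=W_2$.

Semialgebraic bijections preserve dimension, and semialgebraic maps do not increase it [14, §2.8]. So $\dim\Sigma\le2n-2$, and the cone
$$\Delta=\{tW:t\ge0,\ (W,\omega)\in\Sigma\text{ for some }\omega\}$$
has real dimension at most $2n-1$. It therefore has measure zero in $S$.

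Take any $W_0\in S\setminus\Delta$ with $\nu(W_0)=1$, and put
$$\theta=\max\{|\omega(W_0)|:\omega\in V,\ \nu^*(\omega)\le1\}.$$
The maximum exists because $V$ is closed. We have $\theta>0$ because $R_1(S)$ separates points. We have $\theta<1$ because $V$ is invariant under scalars and $W_0\notin\Delta$.

Put $W=W_0/\theta$. Then $\nu(W)>1$, so $W$ is not interpolable. On the other hand, for all $x,y\in H^k$,
$$|\omega_{x,y}(W)|\le\nu^*(\omega_{x,y}|_S)\le\sup_{F\in H^\infty(E),\ \|F\|\le1}|\omega_{x,y}(\rho(F))|.$$
By the Hahn–Banach theorem, $W^{(k)}x$ belongs to the compact, convex, balanced set $\{\rho(F)^{(k)}x:F\in H^\infty(E),\ \|F\|\le1\}$. By Theorem A, $W$ $k$-dominates $\mathfrak z$. This proves part (2) and completes part (1).

### 5.5. The extra level in part (3) can be necessary

Take $M=\mathbb C$, $E=\mathbb C^3$ and $H=\mathbb C^2\oplus\mathbb C^2$. Write
$$J(X)=\begin{pmatrix}0&0\\X&0\end{pmatrix}.$$
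Let $Z_i=J(X_i)$, where $X_1,X_2,X_3$ is a basis of the traceless $2\times2$ matrices, scaled so that $(Z_1,Z_2,Z_3)$ is a strict row contraction. Then
$$\mathcal B=\{tI+J(X):t\in\mathbb C,\ \operatorname{tr}X=0\}.$$

Let $e$ be the first basis vector of $\mathbb C^2$, and take $x_1=(e,0)$ and $y_1=(0,e)$. The equations in (1) force $t=0$ and $Xe=X^*e=0$. As $X$ is traceless, $X=0$. So $\kappa=1$.

The operator $W=\varepsilon J(I)$ is not in $\mathcal B$, so it is not interpolable. Given $x=(x',x'')$, choose a traceless self-adjoint unitary $R$ with $Rx'=x'$. Then $Wx=\varepsilon J(R)x$. For small $\varepsilon>0$, independent of $R$, we can write $\varepsilon J(R)=\sum_i t_iZ_i$ with $\sum_i|t_i|^2\le1$. This operator is the value of a creation operator of norm at most one. By Theorem A, $W$ $1$-dominates the node. Theorem C is proved. ∎

**Proof of Corollary D.** The nodes define pairwise non-isomorphic simple modules. By the Jacobson density theorem, $\mathcal B=\bigoplus_iM_{n_i}(\mathbb C)$, so all targets lie in $\mathcal B$. The only minimal projection of $\sigma(M)$ is $I$.

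If $k\ge\max_i n_i$, choose $x_1,\dots,x_k$ whose $i$-th components span $\mathbb C^{n_i}$ for every $i$. Then (1) holds.

If $k<n_i$ for some $i$, then for any $x_j,y_j$ there are nonzero $u,v$ in the $i$-th summand with $u\perp x_j$ and $v\perp y_j$ for all $j$. The operator $vu^*\in\mathcal B$ violates (1).

Thus $\kappa=\max_i n_i$, and Theorem C(1) applies. For $d\ge2$ such nodes exist in every size, since a cyclic shift and a diagonal matrix with distinct entries generate the full matrix algebra. ∎

Beyond the one-variable case, we have not determined the least sufficient level at infinite-dimensional nodes, or at matrix nodes that are not absolutely continuous. At those nodes Theorem A gives the criterion using all levels.
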